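\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title[Even-degeneracy of random graphs]{A short proof of the tight bound for even-degeneracy of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is even-degenerate if its vertices can be ordered so that every vertex, except possibly the second, has an even number of earlier neighbours. Chao and Reed proved that, for fixed $p\in(0,1)$, the random graph $G(n,p)$ fails to be even-degenerate with probability $\ee^{-\Omega(n/\log\log n)}$. We give a short, self-contained proof of the stronger bound $\ee^{-\Omega(n)}$. This is best possible up to the constant in the exponent, and it answers a question of Janzer and Yip.
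\end{abstract}

\maketitle

\section{Introduction}

The \emph{back-degree} of a vertex in an ordering is its number of earlier neighbours. A graph is \emph{even-degenerate} if its vertices have an ordering $v_1,\dots,v_n$ in which $v_i$ has even back-degree for every $i>2$.

Answering a question of Alon, Janzer and Yip \cite{JY} proved that $G(n,1/2)$ fails to be even-degenerate with probability $\ee^{-\Theta(n)}$. They asked whether the same holds for other values of $p$. For every fixed $p\in(0,1)$ and $\alpha>0$, Chao, Dong and Xu \cite{CDX} bounded the failure probability by $\ee^{-\Omega(n^{1/2-\alpha})}$. The best previous bound is $\ee^{-\Omega(n/\log\log n)}$, due to Chao and Reed \cite{CR}. We give a simpler proof of their theorem, which also removes the factor $\log\log n$.

\begin{theorem}\label{thm:main}
Fix $p\in(0,1)$ and let $q=\min(p,1-p)$. There is $c=c(p)>0$ such that, for all sufficiently large $n$,
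\[
q^{2n}\le \PP\bigl(G(n,p)\text{ is not even-degenerate}\bigr)\le \ee^{-cn}.
\]
\end{theorem}

The upper bound is new for $p\ne 1/2$. The lower bound is an observation of Janzer and Yip, included for completeness.

The proofs in \cite{JY,CDX,CR} all rest on recursive inequalities for a failure probability. In \cite{CDX,CR} this requires an auxiliary class of partially exposed random graphs. We need neither a recurrence nor an auxiliary random model. We work instead with vertex sets that can be ordered with any prescribed back-degree parities of the correct sum. A greedy search finds such a set covering all but $\eps n$ vertices. There are then so few possibilities for a largest such set that a union bound shows it covers every vertex, provided the number of edges has the right parity. Choosing $v_1$ and $v_2$ takes care of that parity.

The sets in question are those inducing \emph{dual-critical} graphs, a notion due to Frank. Their recursive description and Lemma~\ref{lem:order} are from Kir\'aly and Kisfaludi-Bak \cite[Section 2]{KK}; we repeat the short proof. Fixing $v_1,v_2$ and prescribing parities on the other vertices is taken from \cite{CR}, as is exposing edges while a set is grown greedily. The new ingredients are Lemmas~\ref{lem:splits} and~\ref{lem:absorb} and the union bound that combines them. No outside result is used.

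\smallskip
\noindent\textbf{Notation.} All congruences are modulo $2$. We write $d(v)$ for the degree of $v$, $e(S)$ for the number of edges inside $S$, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$. Braces around single vertices are omitted. For a function $\lambda$ on the vertices, $\lambda(S)=\sum_{v\in S}\lambda(v)$.

\section{Critical sets}

In this section $G$ is an arbitrary graph on a nonempty vertex set $V$.

\begin{definition}
The \emph{critical} (short for dual-critical) subsets of $V$ are generated by two rules.
\begin{itemize}
\item Every single vertex is critical.
\item If $A$ and $B$ are disjoint critical sets and $e(A,B)$ is odd, then $A\cup B$ is critical. We call any such pair $(A,B)$ a \emph{split} of $A\cup B$.
\end{itemize}
\end{definition}

Whether a set $M$ is critical, and what its splits are, depends only on $G[M]$. By induction,
\begin{equation}\label{eq:parity}
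e(M)\equiv |M|-1\qquad\text{for every critical set }M.
\end{equation}

\begin{lemma}[\cite{KK}]\label{lem:order}
Let $M$ be critical, and let $\lambda\colon M\to\mathbb Z$ satisfy $\lambda(M)\equiv e(M)$. Then $G[M]$ has an ordering in which every vertex $v$ has back-degree congruent to $\lambda(v)$.
\end{lemma}

\begin{proof}
We use induction on $|M|$, the case $|M|=1$ being trivial. Let $(A,B)$ be a split of $M$. Since $\lambda(A)+\lambda(B)\equiv e(A)+e(B)+1$, we may assume by symmetry that $\lambda(A)\equiv e(A)$ and $\lambda(B)\equiv e(B)+1$. For $v\in B$ put $\lambda'(v)=\lambda(v)-e(v,A)$. Then $\lambda'(B)\equiv e(B)$. By induction we can order $A$ according to $\lambda$, and $B$ according to $\lambda'$. Place $A$ before $B$.
\end{proof}

The key fact is that a critical set has many splits, which form a triangular pattern.

\begin{lemma}\label{lem:splits}
Every critical set $M$ has an ordering $v_1,\dots,v_m$ and splits $(A_i,B_i)$, for $2\le i\le m$, such that
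\[
v_i\in A_i\subseteq\{v_i,\dots,v_m\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:parity}, we may apply Lemma~\ref{lem:order} with $\lambda$ equal to $0$ at one vertex and $1$ at all others. In the resulting ordering $v_1$ has back-degree $0$, so $v_2,\dots,v_m$ all have odd back-degree. In particular, every nonempty initial segment is critical.

Fix $i\ge2$, and start with the split $A=\{v_i\}$, $B=\{v_1,\dots,v_{i-1}\}$. For $j=i+1,\dots,m$ in turn, the vertex $v_j$ sends an odd number of edges to one of the current sets $A,B$ and an even number to the other. Add $v_j$ to the former. Both sets remain critical, and $e(A,B)$ remains odd. Let $(A_i,B_i)$ be the final pair.
\end{proof}

Call a triple $(M,X,Y)$ of pairwise disjoint nonempty subsets of $V$ an \emph{obstruction} if $M$ is critical and no split $(A,B)$ of $M$ has both $e(A,X)$ and $e(A,Y)$ odd.

\begin{lemma}\label{lem:absorb}
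Suppose that $e(V)\equiv|V|-1$ but $V$ is not critical. If $M$ is a largest critical set, then there is an obstruction of the form $(M,X,Y)$.
\end{lemma}

\begin{proof}
Let $R=V\setminus M$, which is nonempty. By the maximality of $M$, every vertex of $R$ sends an even number of edges to $M$. Hence \eqref{eq:parity} gives $e(R)\equiv e(V)-e(M)\equiv|R|$, so $R$ is not critical. Partition $R$ into as few critical sets as possible. There are at least two parts; let $X$ and $Y$ be two of them. Then $e(X,Y)$ is even, since otherwise we could merge $X$ and $Y$.

Suppose that some split $(A,B)$ of $M$ has $e(A,X)$ and $e(A,Y)$ odd. Since $e(M,X)$ and $e(M,Y)$ are even, $e(B,X)$ and $e(B,Y)$ are odd too. Thus $A\cup X$ and $B\cup Y$ are critical, and
\[
e(A\cup X,\,B\cup Y)=e(A,B)+e(A,Y)+e(X,B)+e(X,Y)\equiv1+1+1+0\equiv 1.
\]
So $M\cup X\cup Y$ is critical, contradicting the choice of $M$.
\end{proof}

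\section{The random graph}

Now let $G=G(n,p)$, with $V=\{1,\dots,n\}$. Among any nonempty set of unexposed pairs, the number of edges has each parity with probability at least $q$. To see this, condition on all but one of the pairs.

\begin{proposition}\label{prop:critical}
The probability that $e(V)\equiv n-1$ but $V$ is not critical is $\ee^{-\Omega_p(n)}$.
\end{proposition}

\begin{proof}
Let $n\ge4$, and fix $\eps=\eps(p)\in(0,1/4]$ so small that $(3\ee/\eps)^{\eps}\le \ee^{q^2/4}$. Call a set \emph{large} if it has at least $(1-\eps)n$ vertices. By Lemma~\ref{lem:absorb}, the event in question implies that either there is no large critical set, or there is an obstruction $(M,X,Y)$ with $M$ large. We bound the probabilities of these two events.

\smallskip
\emph{No large critical set.} We grow critical sets $M_k=\{u_1,\dots,u_k\}$, starting from $u_1=1$. At step $k$, expose the pairs between $u_k$ and $V\setminus M_k$. Let $u_{k+1}$ be the least vertex $u\notin M_k$ with $e(u,M_k)$ odd, and stop if there is none. The pairs exposed at step $k$ have not been exposed before. So, given the earlier steps, the $n-k$ vertices outside $M_k$ qualify independently, each with probability at least $q$. The probability of stopping at step $k$ is therefore at most $(1-q)^{n-k}$. Hence the probability of stopping before $M_k$ is large is at most $n(1-q)^{\eps n}$.

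\smallskip
\emph{An obstruction with $M$ large.} Fix pairwise disjoint nonempty sets $M,X,Y$ with $M$ large. Expose $G[M]$. We may assume that $M$ is critical. Using only $G[M]$, choose $v_1,\dots,v_m$ and $A_2,\dots,A_m$ as in Lemma~\ref{lem:splits}.

For $i=m,m-1,\dots,2$ in turn, expose the pairs between $v_i$ and $X\cup Y$. Since $A_i\subseteq\{v_i,\dots,v_m\}$, the numbers $e(A_i,X)$ and $e(A_i,Y)$ are known after this step. Since $v_i\in A_i$, they are obtained by adding the new, independent variables $e(v_i,X)$ and $e(v_i,Y)$ to numbers known before this step. So, given the earlier steps, both are odd with probability at least $q^2$. It follows that
\[
\PP\bigl((M,X,Y)\text{ is an obstruction}\bigr)\le(1-q^2)^{m-1}\le \ee^{-q^2n/2}.
\]
The number of triples under consideration is at most
\[
\sum_{k\le\eps n}\binom nk3^k\le(3\ee/\eps)^{\eps n}\le \ee^{q^2n/4}.
\]
By the union bound, the probability that any of them is an obstruction is at most $\ee^{-q^2n/4}$.
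\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} Let $U=\{2,\dots,n-1\}$. For $v\in U$, put $W_v=V\setminus\{1,v\}$, and let the \emph{type} of $v$ be the pair $(e(1,v),d(v))$ modulo $2$. We claim that both of the following hold with probability $1-\ee^{-\Omega_p(n)}$.
\begin{enumerate}
\item[(a)] For every $v\in U$, if $e(W_v)\equiv|W_v|-1$ then $W_v$ is critical.
\item[(b)] All four types occur in $U$.
\end{enumerate}
For (a), apply Proposition~\ref{prop:critical} to each $G[W_v]$ and take a union bound over $v$. For (b), condition on $G[U]$. The four outcomes of the two pairs $\{1,v\}$ and $\{v,n\}$ give $v$ four different types. So the types are independent, and each takes each value with probability at least $q^2$. Thus (b) fails with probability at most $4(1-q^2)^{n-2}$.

Assume (a) and (b). Choose $v\in U$ with $e(1,v)\equiv e(V)$ and $d(v)\equiv d(1)+n-1$. Then
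\[
e(W_v)=e(V)+e(1,v)-d(1)-d(v)\equiv d(1)+d(v)\equiv n-1\equiv|W_v|-1,
\]
so $W_v$ is critical. For $w\in W_v$ put $\lambda(w)=e(w,\{1,v\})$. Then
\[
\lambda(W_v)=d(1)+d(v)-2e(1,v)\equiv e(W_v).
\]
Order $W_v$ as in Lemma~\ref{lem:order}, and place $1$ and $v$ in front. Every $w\in W_v$ now has back-degree congruent to $2\lambda(w)\equiv0$, so $G$ is even-degenerate.

\smallskip
\emph{Lower bound.} Let $n\ge4$, and let $m\in\{n-1,n\}$ be even. Expose the pairs inside $\{1,\dots,m\}$, leaving those that contain $m$ until last. With probability at least $q^{m-1}$, the vertices $1,\dots,m-1$ all have odd degree in this subgraph, and then so does $m$, by the handshake lemma. If $n=m+1$, the vertex $n$ is independently isolated with probability at least $q^{n-1}$. When these events occur, the last non-isolated vertex of any ordering is in position at least $4$ and has odd back-degree. So $G$ fails to be even-degenerate with probability at least $q^{2n}$.
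\end{proof}

\end{document}
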